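# SDR Tightness for Full-Duplex Two-Way Relay Secrecy Design Using a Closed-Form Rank-Two Beamformer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider sum secrecy rate maximization (SSRM) for a full-duplex two-way relay that uses rank-two beamforming and artificial noise (AN). Li, Ma and Han proved that semidefinite relaxation (SDR) is tight for this problem, in the sense that every limit point of their minorization-maximization (MM) iteration yields a Karush-Kuhn-Tucker (KKT) point of the unrelaxed problem. Their proof goes through an auxiliary semidefinite program and a general rank-reduction theorem. We give a short, self-contained proof that needs neither. The beamformer is written down from one QR factorization and one choice of phase, the AN covariance is left unchanged, and the KKT conditions follow from a single inequality. No assumption is made on the channels. The argument also extends to inexact MM and to an energy-harvesting eavesdropper.

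## I. Introduction

SDR is a standard tool for transmit beamforming [2]. It replaces the beamformer by a covariance matrix of unrestricted rank, from which an implementable design must later be recovered. Under Alamouti-based beamforming, the implementable covariances are those of rank at most two [3].

The work [1] applied SDR and MM to secure full-duplex two-way relaying. Its main result [1, Theorem 1] recovers a rank-two KKT point from any MM limit point. The proof builds a power-minimization semidefinite program (SDP) with seven equality constraints, relates it to the MM subproblem, and invokes the rank-reduction result of Huang and Palomar [4]. It then writes out two KKT systems and matches them term by term. We know of no later simplification.

Low-rank recovery itself has been widely studied. The general results [4], [5] rest on a dimension count, and the procedure in [4] repeatedly solves a linear system and moves to the boundary of the semidefinite cone. The works [6], [7] obtain rank-one decompositions by recombining pairs of factors. Choosing a phase to cancel a cross term, as we do below, is an idea from [6]. When only one received power must be preserved, the closed form $Xh/\sqrt{h^HXh}$ is well known [8], [9], and it is our first beam up to phase. For a related secrecy problem, the work [10] noted that only three quadratic forms matter and used this to reduce the dimension to three.

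In this work, we show that three received powers can be preserved by two explicit beams. The contributions are as follows.

- We give a closed-form rank-two beamformer, valid at every feasible point of the relaxation and verified by expanding one product.
- We prove [1, Theorem 1] in full, without an auxiliary SDP, rank reduction, conic duality or explicit gradient formulas.
- We carry the argument over to the inexact and energy-harvesting settings of [1].

Two further ingredients are standard and are proved here for completeness: the MM limit argument [11], which [1] also uses, and the passage from a semidefinite variable to its factor in first-order conditions (cf. [12]).

### A. Organization and Notations

Section II states the problem. Section III presents the construction and the main theorem, Section IV gives the extensions, and Section V concludes. The complete proof of the main theorem is in Appendices A and B.

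We write $(\cdot)^*$ for the conjugate, $(\cdot)^H$ for the conjugate transpose, and $\|\cdot\|$ for the Euclidean or Frobenius norm. Gradients refer to the inner product $\langle A,B\rangle=\operatorname{Re}\operatorname{Tr}(A^HB)$, summed over components for pairs of matrices.

## II. System Model and Problem Formulation

### A. The SSRM Problem

Alice and Bob exchange messages through a relay while Eve listens. The relay transmits in the $n$-dimensional null space of its self-interference channel, with beamformer $W\in\mathbb C^{n\times2}$ and AN covariance $Q\succeq0$. Let $h_1,h_2,h_3\in\mathbb C^n$ be its effective channels to Alice, Bob and Eve. In [1], these are $V_0^Hh_{RA}$, $V_0^Hh_{RB}$ and $V_0^Hh_{RE}$.

For a pair $x=(X,Q)$ of Hermitian matrices, define the six *received powers*
$$s_i=h_i^HXh_i,\qquad q_i=h_i^HQh_i,\qquad i=1,2,3.$$
The functions used in [1] are
$$\begin{aligned}
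\beta_i&=\rho s_i+q_i, & \alpha_i&=\beta_i+\rho_is_i\quad(i=1,2),\\
\psi_1&=\rho s_3+q_3+\sigma_E^2+\theta_1, & \psi_2&=s_3+q_3+\sigma_E^2,
\end{aligned}$$
and the sum secrecy rate is
$$\phi(x)=f(x)-\sum_{j=1}^3\log d_j(x),$$
where
$$f=\sum_{i=1}^2\big[\log(c_i+\alpha_i)+\log\psi_i\big],$$
$$d_1=c_1+\beta_1,\qquad d_2=c_2+\beta_2,\qquad d_3=\psi_2^2+\theta_1(\psi_1+\psi_2)+\zeta^{-1}\theta_2s_3 .$$
Here $c_i,\sigma_E^2,\theta_i,\zeta$ and $(\rho,\rho_1,\rho_2)=\zeta^{-1}(\tilde\sigma_R^2,\tilde p_B,\tilde p_A)$ are the system constants of [1]. Their values play no role below. We use only that the logarithms have positive arguments at feasible points, as they must for $\phi$ to be defined.

Given a power budget $P_R>0$, the SSRM problem is
$$\max_{W\in\mathbb C^{n\times2},\ Q\succeq0}\ \phi(WW^H,Q)\quad\text{s.t.}\quad\|W\|^2+\operatorname{Tr}Q\le P_R. \tag{1}$$
Write $(G_X,G_Q)=\nabla\phi(WW^H,Q)$, a pair of Hermitian matrices. By the chain rule, the gradient of the objective in $W$ is $2G_XW$. Hence a feasible $(W,Q)$ is a KKT point of (1) when, for some $\gamma\ge0$,
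$$\begin{gathered}
(\gamma I-G_X)W=0,\qquad \gamma I-G_Q\succeq0,\qquad(\gamma I-G_Q)Q=0,\\
\gamma\,(P_R-\|W\|^2-\operatorname{Tr}Q)=0.
\end{gathered}\tag{2}$$
The multiplier of the constraint $Q\succeq0$ is $\gamma I-G_Q$.

### B. The SDR-based MM Iteration

The SDR of (1) maximizes $\phi$ over the compact convex set
$$\mathcal D=\{(X,Q): X\succeq0,\ Q\succeq0,\ \operatorname{Tr}(X+Q)\le P_R\}.$$
Starting from $x^0\in\mathcal D$, the algorithm of [1] computes
$$x^{k+1}\in\arg\max_{x\in\mathcal D}\ \tilde\phi(x;x^k), \tag{3}$$
where
$$\tilde\phi(x;y)=f(x)-\sum_{j=1}^3\Big[\log d_j(y)+\frac{d_j(x)}{d_j(y)}-1\Big]. \tag{4}$$
Since $d_1,d_2$ are affine, the terms $j=1,2$ add up to the linearization $\tilde g_1$ of [1]. The term $j=3$ is its $\tilde g_2$.

With $t_j=d_j(x)/d_j(y)$, we have $\phi(x)-\tilde\phi(x;y)=\sum_j(t_j-1-\log t_j)$. The function $t-1-\log t$ is nonnegative, and it vanishes together with its derivative at $t=1$. Therefore
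$$\tilde\phi(x;y)\le\phi(x),\qquad\tilde\phi(y;y)=\phi(y),\qquad\nabla\tilde\phi(y;y)=\nabla\phi(y), \tag{5}$$
where $\tilde\phi$ is differentiated in its first argument.

## III. A Closed-Form Approach to SDR Tightness

The functions $f$ and $d_j$ depend on $X$ only through $s_1,s_2,s_3$. We therefore keep $Q$ fixed and look for two beams that reproduce these three numbers without extra power.

### A. Description of the Beamformer

Given $X\succeq0$, write $X=CC^H$ with $C$ having $m\ge3$ columns, appending zero columns if necessary. Take a full QR factorization
$$C^H[h_1\ h_2\ h_3]=UR,$$
with $U$ unitary and $R\in\mathbb C^{m\times3}$ upper triangular. Such a factorization exists regardless of rank. The columns $v_1,\dots,v_m$ of $CU$ satisfy $v_j^Hh_i=R_{ji}$, so
$$X=\sum_{j=1}^mv_jv_j^H,\qquad h_i^Hv_j=0\ \text{ for } j>i. \tag{6}$$

Next, choose $\omega\in\mathbb C$ with
$$|\omega|=1,\qquad\operatorname{Re}(\omega\,v_2^Hh_3h_3^Hv_3)=0,\qquad\operatorname{Re}(\omega\,v_2^Hv_3)\le0. \tag{7}$$
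This is always possible. Any complex number can be rotated onto the imaginary axis, which gives the two equalities. Replacing $\omega$ by $-\omega$ if necessary then gives the inequality. The beamformer is
$$\boxed{\,W=[\,v_1,\ \ v_2+\omega v_3\,].} \tag{8}$$

**Lemma 1.** *For any $X\succeq0$ and any $h_1,h_2,h_3\in\mathbb C^n$, the matrix (8) satisfies*
$$h_i^HWW^Hh_i=h_i^HXh_i\quad(i=1,2,3),\qquad\|W\|^2\le\operatorname{Tr}X.$$

Appendix A contains the verification. In words, no receiver hears $v_4,\dots,v_m$, so these beams can be dropped. Only Eve hears $v_3$, so it can be merged with $v_2$ if the two reach her in quadrature. Of the two quadrature phases, at least one costs no extra power.

Lemma 1 already shows that every rate attained on $\mathcal D$ is attained in (1). In particular, the two problems have the same optimal value.

### B. SDR Tightness and Stationarity

The following is [1, Theorem 1], with the solution now given explicitly.

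**Theorem 1.** *Let $\bar x=(\bar X,\bar Q)$ be any limit point of (3), and let $W$ be obtained from $\bar X$ by (8). Then $x^\star=(WW^H,\bar Q)$, whose first component has rank at most two, is an optimal solution of*
$$\max_{x\in\mathcal D}\ \tilde\phi(x;\bar x). \tag{9}$$
*Furthermore, $(W,\bar Q)$ is a KKT point of (1), and $\phi(x^\star)=\phi(\bar x)$.*

The proof is in Appendix B. Its main point is that the surrogate (4) cannot distinguish $x^\star$ from $\bar x$ in either argument, so $x^\star$ inherits the optimality of $\bar x$.

We note that the mere existence of a matrix as in Lemma 1 also follows from general rank reduction [4], which even gives rank one when $Q$ is held fixed. Formula (8) shows that the second Alamouti column makes that machinery unnecessary.

## IV. Extensions

### A. Inexact MM

The inexact method of [1] accepts any $x^{k+1}\in\mathcal D$ satisfying
$$\tilde\phi(x^{k+1};x^k)-\tilde\phi(x^k;x^k)\ge\eta_k\big\|\mathcal P\big(x^k+\nabla\tilde\phi(x^k;x^k)\big)-x^k\big\|^2, \tag{10}$$
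where $\mathcal P$ is the projection onto $\mathcal D$ and $\inf_k\eta_k>0$. The next result recovers [1, Theorem 2] and is proved in Appendix C.

**Theorem 2.** *The conclusions of Theorem 1 hold for every limit point of a sequence satisfying (10).*

### B. An Energy-Harvesting Eve

Now add the harvesting constraint
$$e(x):=\tau(s_3+q_3)-\tilde\epsilon\ge0,\qquad\tau>0,$$
to (1), and call the resulting problem SSRM-EH. It is feasible exactly when $\tilde\epsilon\le\tau P_R\|h_3\|^2$. A feasible point is *stationary* if the objective has nonpositive derivative along every direction tangent to the feasible set.

Let $\bar x$ be a limit point of (3) with $\mathcal D$ replaced by $\mathcal D_E=\{x\in\mathcal D:e(x)\ge0\}$. Let $\mathcal S$ be the compact set of points of $\mathcal D_E$ at which $\alpha_i,\beta_i,\psi_i$ $(i=1,2)$ and $s_3$ take the same values as at $\bar x$.

**Theorem 3.** *Take any $(X,Q)\in\mathcal S$, for example $\bar x$, and obtain $W$ from $X$ by (8). Then $(W,Q)$ is stationary for SSRM-EH, and it is a KKT point if $\tilde\epsilon<\tau P_R\|h_3\|^2$. If $(X,Q)$ minimizes $\operatorname{Tr}(X+Q)$ over $\mathcal S$, so does $(WW^H,Q)$.*

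Appendix D gives the proof. The last assertion supplies the rank-two solution of the auxiliary SDP in [1, Theorem 3]. The strict inequality is a constraint qualification, which [1] does not state. At the extreme threshold $\tilde\epsilon=\tau P_R\|h_3\|^2$, we claim stationarity but not the existence of multipliers.

## V. Conclusion

We have given an elementary proof of the tightness and stationarity theorem of [1]. Triangularizing the beams against the three channels and merging two of them in quadrature preserves every received power. Optimality and the KKT conditions then pass directly to the resulting rank-two beamformer.

## Appendix

### A. Proof of Lemma 1

By (6), (8) and $|\omega|=1$,
$$\Delta:=X-WW^H=\sum_{j>3}v_jv_j^H-\omega v_3v_2^H-\omega^*v_2v_3^H .$$
Since $h_i^Hv_j=0$ for $j>3$, we get
$$h_i^H\Delta h_i=-2\operatorname{Re}(\omega\,v_2^Hh_ih_i^Hv_3).$$
This is zero for $i=1,2$ by (6), and for $i=3$ by (7). Also by (7),
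$$\operatorname{Tr}\Delta=\sum_{j>3}\|v_j\|^2-2\operatorname{Re}(\omega\,v_2^Hv_3)\ge0.\qquad\blacksquare$$

### B. Proof of Theorem 1

*Step 1: $\bar x$ solves (9).* By (3) and (5), every $x\in\mathcal D$ satisfies
$$\tilde\phi(x;x^k)\le\tilde\phi(x^{k+1};x^k)\le\phi(x^{k+1}).$$
Taking $x=x^k$ shows that $\phi(x^k)$ is nondecreasing, so it converges to $\phi(\bar x)$. For arbitrary $x$, passing to the limit along a subsequence with $x^k\to\bar x$ gives $\tilde\phi(x;\bar x)\le\phi(\bar x)=\tilde\phi(\bar x;\bar x)$.

*Step 2: $x^\star$ solves (9).* By Lemma 1, $x^\star$ lies in $\mathcal D$ and has the same six received powers as $\bar x$. Hence $f,d_1,d_2,d_3$ agree at the two points, and so do $\phi$ and $\tilde\phi(\cdot\,;\bar x)$. Thus $x^\star$ solves (9).

By (4), we also have $\tilde\phi(\cdot\,;\bar x)=\tilde\phi(\cdot\,;x^\star)$. By (5), this function has gradient $\nabla\phi(x^\star)$ at its maximizer $x^\star$. Since $\mathcal D$ is convex,
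$$\langle\nabla\phi(x^\star),x\rangle\le\langle\nabla\phi(x^\star),x^\star\rangle\qquad\text{for all }x\in\mathcal D. \tag{11}$$

*Step 3: the KKT conditions.* Write $\nabla\phi(x^\star)=(G_X,G_Q)$ and set
$$\gamma=\max\{0,\lambda_{\max}(G_X),\lambda_{\max}(G_Q)\},$$
so that $\gamma I-G_X\succeq0$ and $\gamma I-G_Q\succeq0$.

The left side of (11) equals $\gamma P_R$ for some $x\in\mathcal D$. If $\gamma=0$, take $x=0$. Otherwise take $(P_Ruu^H,0)$ or $(0,P_Ruu^H)$, where $u$ is a unit eigenvector with eigenvalue $\gamma$ of $G_X$ or $G_Q$, respectively. Hence $\gamma P_R\le\operatorname{Tr}(W^HG_XW)+\operatorname{Tr}(G_Q\bar Q)$, which rearranges to
$$\gamma\big(P_R-\|W\|^2-\operatorname{Tr}\bar Q\big)+\big\|(\gamma I-G_X)^{1/2}W\big\|^2+\big\|(\gamma I-G_Q)^{1/2}\bar Q^{1/2}\big\|^2\le0 .$$
All three terms are nonnegative, so all three vanish. This gives (2). $\blacksquare$

### C. Proof of Theorem 2

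Only Step 1 used the update rule, so it suffices to show that a limit point $\bar x$ solves (9). We use the usual telescoping argument, as in [1]. By (5) and (10),
$$\phi(x^{k+1})-\phi(x^k)\ge\eta_k\|\mathcal P(x^k+\nabla\phi(x^k))-x^k\|^2 .$$
Since $\phi$ is bounded on $\mathcal D$ and $\inf_k\eta_k>0$, the norms on the right tend to zero. By continuity, $\mathcal P(\bar x+\nabla\phi(\bar x))=\bar x$. Equivalently, $\langle\nabla\phi(\bar x),x-\bar x\rangle\le0$ for all $x\in\mathcal D$.

The function $\tilde\phi(\cdot\,;\bar x)$ is concave, because $f$ is concave and each $d_j$ is convex. Its gradient at $\bar x$ is $\nabla\phi(\bar x)$, so $\bar x$ maximizes it over $\mathcal D$. $\blacksquare$

### D. Proof of Theorem 3

By Lemma 1, $x^\star=(WW^H,Q)$ lies in $\mathcal S$ and uses no more power than $(X,Q)$. This proves the last assertion.

The functions $f$ and $d_j$ are constant on $\mathcal S$. Steps 1 and 2 therefore apply to the convex set $\mathcal D_E$ and give (11) on $\mathcal D_E$. For feasible $(W',Q')\to(W,Q)$, Taylor expansion of $\phi$ at $x^\star$ then yields
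$$\phi(W'W'^H,Q')-\phi(x^\star)\le o\big(\|W'-W\|+\|Q'-Q\|\big),$$
which proves stationarity.

Now suppose $\tilde\epsilon<\tau P_R\|h_3\|^2$, so that $e$ is positive somewhere on $\mathcal D$. We use the Lagrange multiplier theorem [13, Sec. 8.3] in the following form. Let $\mathcal D$ be convex, let $e$ be affine and positive somewhere on $\mathcal D$, and let $x^\star$ maximize a linear function $\ell$ over $\{x\in\mathcal D:e(x)\ge0\}$. Then there is $\nu\ge0$ with $\nu e(x^\star)=0$ such that $x^\star$ maximizes $\ell+\nu e$ over $\mathcal D$.

Apply this with $\ell=\langle\nabla\phi(x^\star),\cdot\rangle$. It gives (11) on all of $\mathcal D$, with $\nu\tau h_3h_3^H$ added to both $G_X$ and $G_Q$. Step 3 yields (2) for these shifted matrices. Together with $\nu\ge0$ and $\nu e(x^\star)=0$, these are the KKT conditions of SSRM-EH. $\blacksquare$
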